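\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\im{\mathrm{Im}}
\def\re{\mathrm{Re}}
\def\mg{m_{\tilde g}}
\def\ecm{\,e\,\mathrm{cm}}

\begin{document}

\begin{center}
{\Large\bf EDM constraints on non-universal $A$-terms\\[2mm] and CP asymmetries of $b\to s$ processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
$LR$ and $RL$ squark mixing from non-universal $A$-terms has been proposed as the one supersymmetric source of CP asymmetries in $B\to\phi K$ and $B\to\eta'K$ that is safe from electric dipole moments (EDMs). We show that it is not safe when both chiralities contribute. The gluino loop that generates the $b\to s$ dipoles also corrects the quark mass matrix, and this induces a strange chromoelectric moment $\tilde d_s$ even if all flavour diagonal soft terms are real. We relate $\tilde d_s$ to the chromomagnetic coefficients $C_8$, $C_8'$ to all orders in the chirally enhanced corrections and for arbitrary squark masses. Unless the flavour diagonal mass corrections are large,
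$|\im(C_8C_8'^*)|\lesssim1.4\times10^{-4}\,(2\,\mathrm{TeV}/\mg)^2\,|\tilde d_s|/(10^{-25}\,\mathrm{cm})$,
a bound that becomes stronger as the gluino gets heavier. We also obtain $|C_8|+|C_8'|\lesssim(2.3\,\mathrm{TeV}/\mg)^2$, which needs no EDM input and holds for all flavour changing phases.
\end{abstract}

\section{Introduction}

The world averages \cite{hflav} for the mixing-induced asymmetries of the two principal $b\to s$ penguin modes are
\be
S_{\phi K}=0.74^{+0.11}_{-0.13},\qquad S_{\eta'K}=0.63\pm0.06 ,
\ee
while the charmonium modes give $\sin2\beta=0.712\pm0.011$ \cite{s2b}. These values agree with the Standard Model (SM), but they leave room for shifts of order $0.1$. It is therefore useful to know which shifts supersymmetry (SUSY) can still produce.

Left- and right-handed $b\to s$ amplitudes add in $B\to\phi K$ and subtract in $B\to\eta'K$, so both are needed to move the two asymmetries independently \cite{KK}. If they arise from $(\delta^d_{LL})_{23}$ and $(\delta^d_{RR})_{23}$, the same insertions generate a large strange quark EDM \cite{HS,EKY,AK}. Abel and Khalil \cite{AK} concluded that this leaves $(\delta^d_{LR})_{23}$ and $(\delta^d_{RL})_{23}$, from non-universal $A$-terms, as the only consistent possibility. EDMs from $LL$ and $RR$ insertions were later computed beyond leading order by Hisano, Nagai and Paradisi \cite{HNP}. Flavour changing dipoles have also been studied in the SM effective theory \cite{fajfer}.

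A chirally enhanced dipole is always accompanied by a radiative mass term \cite{kagan,BFPT}. Crivellin and Nierste \cite{CN} used these terms to constrain $LR$ insertions. Crivellin and Girrbach \cite{CG} found that the product $(\delta^d_{LR})_{23}(\delta^d_{LR})_{32}$ shifts $m_s$ at two loops, and bounded it by naturalness. The effect we study is the dipole counterpart of their mass shift. It is implicit in the resummed vertices of ref.~\cite{CHR}, but to our knowledge it has not been isolated or turned into a constraint.

In this paper we show that the $LR$--$RL$ scenario has an EDM problem of its own, and that the problem grows with $\mg^2$ at fixed $B$ decay amplitudes. We derive one identity, eq.~(\ref{id}), which covers both scenarios of ref.~\cite{AK} and reproduces the $LL$--$RR$ gluino coefficient of ref.~\cite{HNP} as a limit. From it we obtain the inequality (\ref{main}), whose constant is optimal to about 3\%. For the special phase choices that EDMs cannot probe, we give the separate bound (\ref{ceiling}).

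Section 2 discusses the gluino loops and the origin of the strange EDM. Section 3 relates them to the CP asymmetries and proves the phase independent bound. The EDM constraint is derived and applied in section 4, and section 5 contains our conclusions.

\section{Gluino contributions to the strange quark EDM}

We consider mixing between the second and third generations, $i,j\in\{2,3\}$. Below the SUSY scale
\be
\mathcal L=-\bar d_{Li}M_{ij}d_{Rj}-\frac{g_s}{2}\,\bar d_{Li}D_{ij}\,\sigma^{\mu\nu}T^aG^a_{\mu\nu}\,d_{Rj}+\mathrm{H.c.},
\qquad M=M_0+\Sigma ,
\ee
where $M_0$ is the tree level mass matrix and $\Sigma$ is the gluino correction. We write $M=U\,\mathrm{diag}(m_s,m_b)V^\dagger$ and $\hat D=U^\dagger DV$. The chromoelectric moments are $\tilde d_s=\im\hat D_{ss}$ and $\tilde d_b=\im\hat D_{bb}$.

The measured limits are $|d_n|<1.8\times10^{-26}\ecm$ \cite{nedm} and $|d_{Hg}|<7.4\times10^{-30}\ecm$ \cite{hg}. Their translation into a limit on $\tilde d_s$ is model dependent, and we shall use three estimates.

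\medskip\noindent\underline{1- The mercury EDM}

\smallskip
The formula of ref.~\cite{falk}, adopted in ref.~\cite{AK}, gives $|d_{Hg}|=3.8\times10^{-4}\,e|\tilde d_s|$ and hence $|\tilde d_s|<1.9\times10^{-26}$~cm. Later evaluations of the Schiff moment weaken this limit \cite{HS}, so we keep it mainly for comparison with ref.~\cite{AK}.

\medskip\noindent\underline{2- The neutron EDM from chiral loops}

\smallskip
With a Peccei--Quinn symmetry, the kaon loop gives $d_n\simeq0.5\,e\tilde d_s$, with a large uncertainty \cite{FHN}. Then $|\tilde d_s|<3.6\times10^{-26}$~cm.

\medskip\noindent\underline{3- The neutron EDM from QCD sum rules}

\smallskip
At $\bar\theta=0$ one has $d_n\simeq-0.0145\,e\tilde d_s$ \cite{CI}, so $|\tilde d_s|<1.2\times10^{-24}$~cm. With a Peccei--Quinn symmetry this term cancels in the leading order sum rule, which does not include sea quark effects.

\medskip
Our inequalities are independent of these estimates, which enter only the numerical illustrations.

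We choose the superfield basis in which the $LL$ and $RR$ blocks of the squark mass matrix are diagonal, with entries $a_i\mg^2$ and $b_j\mg^2$. The $LR$ block is denoted by $X$, and $\mg$ is real. We keep the chirality flipping gluino terms to first order in $X$, which is the leading order in $v/m_{\rm SUSY}$. We make no expansion in $\Sigma/m_q$, in the mass splittings or in the mixing angles. Chargino and Higgs loops, and $\mathcal O(\alpha_s)$ corrections without chiral enhancement, are omitted. The word ``exact'' below refers to this framework.

In Feynman parameter form the standard one-loop results \cite{CG,IN} are
\begin{align}
\Sigma_{ij}&=\frac{2\alpha_s}{3\pi}\mg\sum_k\Gamma^L_{ik}\Gamma^{R*}_{jk}\int_0^1\!dz\,\ln\left[z\mg^2+(1-z)\tilde m_k^2\right],\\
D_{ij}&=-\frac{\alpha_s}{4\pi}\mg\sum_k\Gamma^L_{ik}\Gamma^{R*}_{jk}\int_0^1\!dz\,\frac{3z^2+\frac13z(1-z)}{z\mg^2+(1-z)\tilde m_k^2},
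\end{align}
where $\Gamma^{L,R}$ diagonalize the squark mass matrix. The two overall signs are conventional and drop out of our bounds. To first order in $X$, each sum over $k$ is $X_{ij}$ times a divided difference. After an integration by parts in $\Sigma$ we have
\be
\Sigma_{ij}=\frac{2\alpha_s}{3\pi}\frac{X_{ij}}{\mg}\,h(a_i,b_j),\qquad
D_{ij}=\frac{\alpha_s}{4\pi}\frac{X_{ij}}{\mg^3}\,f(a_i,b_j),
\ee
\be
h(a,b)=\int_0^1\frac{z\,dz}{Q_aQ_b},\qquad
f(a,b)=\int_0^1\frac{z(1-z)(1+8z)\,dz}{3\,Q_aQ_b},
\label{hf}
\ee
with $Q_a=z+(1-z)a$. Thus the dipole and the mass correction are proportional entry by entry,
\be
D_{ij}=\sigma_{ij}\Sigma_{ij},\qquad \sigma_{ij}=\frac{3}{8\mg^2}\,\frac{f(a_i,b_j)}{h(a_i,b_j)} .
\ee

We claim that, for all squark masses,
\be
0<\sigma_{ij}<\frac{1}{4\mg^2}.
\label{sigma}
\ee
Positivity is clear from (\ref{hf}). Since $1/(Q_aQ_b)=\int_0^1d\lambda\,Q^{-2}_{\lambda a+(1-\lambda)b}$, it is enough to prove $3f<2h$ at equal arguments $a=b=y$. There
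\be
h=\frac{y-1-\ln y}{(y-1)^2},\qquad
f=\frac{2+20y-22y^2+(9y^2+16y-1)\ln y}{3(y-1)^4}.
\ee
It follows that $2h-3f=(11y+1)(y+1)\,g(y)/(y-1)^4$, where
\be
g(y)=\frac{2(y^3+8y^2-7y-2)}{(11y+1)(y+1)}-\ln y,\qquad
g'(y)=\frac{(y-1)^3(22y^2-7y+1)}{y\,(11y+1)^2(y+1)^2}.
\ee
The quadratic in $g'$ has no real root and $g(1)=0$, so $g>0$ for $y\neq1$. At $y=1$ one has $2h-3f=1/6$. This proves (\ref{sigma}). The ratio varies slowly: $\sigma\mg^2=0.242,\ 0.208,\ 0.146,\ 0.106$ for $y=1/8,\ 1,\ 4,\ 9$.

The mechanism is easily seen at lowest order. Let $M_0$ be diagonal and let $X$ have only off-diagonal entries. Integrating out the $b$ quark gives
\be
\hat D_{ss}\simeq-\frac{D_{23}\Sigma_{32}+\Sigma_{23}D_{32}}{m_b}
=-\left(\frac1{\sigma_{23}}+\frac1{\sigma_{32}}\right)\frac{D_{23}D_{32}}{m_b}.
\label{lo}
\ee
For squarks degenerate with the gluino, this is equivalent to the effective insertion
\be
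(\delta^d_{LR})^{\rm eff}_{22}=-\frac{2\alpha_s}{3\pi}\frac{\mg}{m_b}\,(\delta^d_{LR})_{23}(\delta^d_{LR})_{32},
\label{deff}
\ee
where $(\delta^d_{LR})_{32}=(\delta^d_{RL})_{23}^*$. The effect is of two-loop order, but its coefficient is already about 4 at $\mg=500$~GeV. Irreducible graphs with the same two insertions do not compete. They need a third chirality flip, which puts $m_b$ or $X_{33}$ in the numerator.

\section{Gluino contributions to the CP asymmetries $S_{\phi K}$ and $S_{\eta'K}$}

The SUSY part of the chromomagnetic Hamiltonian is
\be
H=-\frac{4G_F}{\sqrt2}\,\lambda_t\,\frac{g_sm_b}{16\pi^2}\;\bar s\,\sigma^{\mu\nu}T^aG^a_{\mu\nu}\left(C_8P_R+C_8'P_L\right)b+\mathrm{H.c.},
\ee
with $\lambda_t=V_{tb}V_{ts}^*$. Comparison with section 2 gives
\be
|\hat D_{sb}|=\kappa m_b|C_8|,\qquad|\hat D_{bs}|=\kappa m_b|C_8'|,\qquad
\hat D_{sb}\hat D_{bs}=\kappa^2m_b^2\,C_8C_8'^*,
\label{C8}
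\ee
where $\kappa=G_F|\lambda_t|/(2\sqrt2\pi^2)=1.71\times10^{-8}\,\mathrm{GeV}^{-2}$.

QCD running is flavour blind. Between a single SUSY matching scale and $m_b$, it multiplies every $\sigma_{ij}$ by \cite{BBL}
\be
\eta=\left[\frac{\alpha_s(\mg)}{\alpha_s(m_t)}\right]^{14/21}\left[\frac{\alpha_s(m_t)}{\alpha_s(m_b)}\right]^{14/23}.
\ee
We take $\eta=0.55$, which is appropriate at 2~TeV and conservative above it. Unless stated otherwise, quantities are now evaluated at $m_b$, where $\sigma_{ij}<\bar\sigma\equiv\eta/(4\mg^2)$.

The ratios of the SUSY and SM decay amplitudes are $R_\phi=k_\phi(C_8+C_8')$ and $R_{\eta'}=k_{\eta'}(C_8-C_8')$. The QCD factorization results quoted in ref.~\cite{AK} are $|R_\phi|=127|\delta|$ and $|R_{\eta'}|=64|\delta|$ for a single $LR$ insertion $\delta$ at 500~GeV. There our formulae give $|C_8|\simeq57|\delta|$, so $|k_\phi|\simeq2.2$ and $|k_{\eta'}|\simeq1.1$. To first order in $R$, and neglecting strong phases, the shifts from the SM values are, up to a common sign,
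\be
\Delta S_{\phi K}\simeq3.1\,\im(C_8+C_8'),\qquad \Delta S_{\eta'K}\simeq1.55\,\im(C_8-C_8').
\label{dS}
\ee

We study the class of models in which all four ratios $\epsilon_{ij}=\Sigma_{ij}/M_{ij}$ are real. In such models
\be
D_{ij}=N_{ij}M_{ij}\quad(\mbox{no sum}),\qquad N_{ij}=\epsilon_{ij}\sigma_{ij}\in\mathbb R .
\label{N}
\ee
This class includes the following cases.

\medskip\noindent\underline{1- $LL$ and $RR$ mixing}

\smallskip
Here $X=cM_0$ with $c$ real, and $M_0$ is an arbitrary complex matrix in our basis. Then $\epsilon_{ij}=t_{ij}/(1+t_{ij})$, where $t_{ij}\propto h(a_i,b_j)$ is the usual $\tan\beta$ enhanced mass correction. More generally, $c$ may be replaced by real non-universal numbers $c_{ij}$.

\medskip\noindent\underline{2- $LR$ and $RL$ mixing}

\smallskip
Here $M_0$ is diagonal and real, so our basis is the tree level super-CKM basis. The entries $X_{22}$ and $X_{33}$ are real, in line with the suppression of flavour diagonal phases assumed in ref.~\cite{AK}. The entries $X_{23}$ and $X_{32}$ are arbitrary. Then $\epsilon_{23}=\epsilon_{32}=1$ and $\epsilon_{ii}=t_i/(1+t_i)$, with $t_i=\Sigma_{ii}/(M_0)_{ii}$.

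\medskip
We shall assume, for some $\epsilon_0\geq0$, that
\be
-\epsilon_0\le\epsilon_{ij}\le1 .
\label{A}
\ee
The value $\epsilon_0=0$ allows any $t\ge0$, and $\epsilon_0=1$ allows any $t\ge-1/2$. By (\ref{sigma}), the four $N_{ij}$ then lie in an interval of length $\ell\le(1+\epsilon_0)\bar\sigma$.

This alone limits the dipoles, whatever the flavour changing phases:
\be
|\hat D_{sb}|+|\hat D_{bs}|\le\frac{3\sqrt3}{8}\,\ell\,(m_b+m_s).
\label{ceil0}
\ee
To prove this, note that adding a constant to all $N_{ij}$ adds a multiple of $M$ to $D$, and so leaves $\hat D_{sb}$ and $\hat D_{bs}$ unchanged. We may therefore put $N_{ij}=\ell\,n_{ij}$ with $0\le n_{ij}\le1$. Decompose
\be
M_{ij}=m_sE^s_{ij}+m_bE^b_{ij},\qquad E^q_{ij}=U_{iq}V_{jq}^*,
\label{E}
\ee
and set $s_L=\sin\theta_L=|U_{2b}|$ and $s_R=\sin\theta_R=|V_{2b}|$, with cosines $c_L$, $c_R$. By the triangle inequality and unitarity, the $E^b$ term contributes at most $\ell m_bF$ to the left side of (\ref{ceil0}), where
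\begin{align}
F={}&s_Lc_L\left|(n_{22}-n_{32})s_R^2+(n_{23}-n_{33})c_R^2\right|\nonumber\\
&+s_Rc_R\left|(n_{22}-n_{23})s_L^2+(n_{32}-n_{33})c_L^2\right| .
\end{align}
The $E^s$ term contributes at most $\ell m_sF$ with sines and cosines exchanged.

Since $F$ is convex in $n$, its maximum is reached when each $n_{ij}$ is 0 or 1. Up to $n\to1-n$ and exchanges of rows or columns, there are three non-zero patterns.
\begin{itemize}
\item A full row or column of ones gives $F=s_Lc_L$ or $F=s_Rc_R$, so $F\le1/2$.
\item The pattern $n_{23}=n_{32}=1$ gives $2F=\sin2\theta_L|\cos2\theta_R|+\sin2\theta_R|\cos2\theta_L|\le1$.
\item The single entry $n_{23}=1$ gives $F=\sin\alpha\sin\gamma\sin(\alpha+\gamma)$, with $\alpha=\theta_L$ and $\gamma=\pi/2-\theta_R$. This is the product of the sines of the angles of a triangle, which is at most $3\sqrt3/8$.
\end{itemize}
This establishes (\ref{ceil0}). In terms of Wilson coefficients,
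\be
|C_8|+|C_8'|\le\frac{3\sqrt3\,\eta\,(1+\epsilon_0)}{32\,\kappa\,\mg^2}\left(1+\frac{m_s}{m_b}\right)
\simeq(1+\epsilon_0)\left(\frac{2.3\ \mathrm{TeV}}{\mg}\right)^2 .
\label{ceiling}
\ee
With (\ref{dS}), a dipole induced shift $|\Delta S_{\phi K}|\ge0.1$ requires $\mg\lesssim13\sqrt{1+\epsilon_0}$~TeV for any squark masses. The argument does not use vacuum stability. Unlike the naturalness bounds of ref.~\cite{CN}, it also allows cancellations in $V_{cb}$.

\section{EDM constraints on $S_{\phi K}$ and $S_{\eta'K}$}

Eq.~(\ref{lo}) is adequate only while $|\Sigma_{23}\Sigma_{32}|\ll m_sm_b$. For $|C_8|\sim|C_8'|\sim0.1$ this fails at gluino masses of a few TeV, so we need its exact form. Define
\be
p=\frac{\hat D_{ss}}{m_s},\quad q=\frac{\hat D_{bb}}{m_b},\quad
\Pi=\frac{\hat D_{sb}\hat D_{bs}}{m_sm_b},\quad
w=\frac{M_{23}M_{32}}{\det M},\quad r=\frac{m_s^2}{m_b^2},
\ee
\be
\chi=N_{23}+N_{32}-N_{22}-N_{33},\qquad\zeta=N_{23}N_{32}-N_{22}N_{33}.
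\ee
We evaluate three basis invariants, once in the mass basis and once using (\ref{N}) with $M_{22}M_{33}/\det M=1+w$:
\begin{align}
\mathrm{tr}(M^\dagger D)&=m_s^2\,p+m_b^2\,q=\textstyle\sum_{ij}N_{ij}|M_{ij}|^2,\label{i1}\\
\mathrm{tr}(M^{-1}D)&=p+q=N_{22}+N_{33}-\chi w,\label{i2}\\
\det(M^{-1}D)&=pq-\Pi=N_{22}N_{33}-\zeta w.\label{i3}
\end{align}
The right side of (\ref{i1}) is real, so $\im\,q=-r\,\im\,p$. Equivalently, $m_s\tilde d_s+m_b\tilde d_b=0$. The imaginary parts of (\ref{i2}) and (\ref{i3}) then give
\be
(1-r)\,\im\,p=-\chi\,\im\,w,\qquad
\im\,\Pi=(\re\,q-r\,\re\,p)\,\im\,p+\zeta\,\im\,w .
\label{ims}
\ee
From (\ref{E}) we also have
\be
m_b\hat D_{bb}-m_s\hat D_{ss}=\sum_{ij}N_{ij}\,(m_bE^b_{ij}-m_sE^s_{ij})^*\,(m_bE^b_{ij}+m_sE^s_{ij}).
\ee
The cross terms are purely imaginary. Hence $\re\,q-r\,\re\,p=\bar N_b-r\bar N_s$, where
\be
\bar N_b=\sum_{ij}N_{ij}|U_{ib}|^2|V_{jb}|^2,\qquad \bar N_s=\sum_{ij}N_{ij}|U_{is}|^2|V_{js}|^2
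\ee
are weighted averages of the four $N_{ij}$. For $\chi\neq0$ we can eliminate $\im\,w$ from (\ref{ims}), with the result
\be
\im(\hat D_{sb}\hat D_{bs})=m_b\,\tilde d_s\left[(\bar N_b-N_*)-r(\bar N_s-N_*)\right],\qquad N_*=\frac{\zeta}{\chi}.
\label{id}
\ee

Two limits check this identity. In case 2, with $N_{22}=N_{33}=0$, small angles and $r\to0$, it reduces to (\ref{lo}). In case 1, with small splittings and $r\to0$, we have $\bar N_b-N_*=\partial_aN\,\partial_bN/\partial_a\partial_bN$, where $N\propto f/(1+t)$. Therefore $\tilde d_s=m_b\,\partial_a\partial_bN\;\im[(\delta^d_{LL})_{23}(\delta^d_{RR})_{32}]$ at $a=b=1$. At this point (\ref{hf}) gives
\be
\partial_a\partial_bN\propto\frac{11}{180}\frac1{1+t}-\frac7{60}\frac{2t}{3(1+t)^2}
+\frac5{18}\left[\frac{2t^2}{9(1+t)^3}-\frac{t}{6(1+t)^2}\right].
\ee
This is the beyond-leading-order coefficient in eq.~(16) of ref.~\cite{HNP}, with the Higgsino threshold switched off.

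We now apply (\ref{id}) to the $LR$--$RL$ scenario. Suppose that
\be
\max(N_{22},N_{33})<\min(N_{23},N_{32}).
\label{B}
\ee
In case 2 this says that $\epsilon_{22}\sigma_{22}$ and $\epsilon_{33}\sigma_{33}$ are smaller than $\sigma_{23}$ and $\sigma_{32}$. It holds for every spectrum when the diagonal mass corrections are negligible or have $\epsilon_{ii}\le0$. If the soft masses are flavour universal, it holds for all $\epsilon_{ii}<1$. Some condition of this kind is necessary, because $\tilde d_s$ vanishes on the surface $\chi=0$.

Under (\ref{B}) we have $\chi>0$, and
\be
N_*-N_{33}=\frac{(N_{23}-N_{33})(N_{32}-N_{33})}{\chi}>0,
\ee
\be
N_{23}-N_*=\frac{(N_{23}-N_{22})(N_{23}-N_{33})}{\chi}>0 .
\ee
So $N_*$ lies in the same interval of length $\ell$ as $\bar N_b$ and $\bar N_s$. The bracket in (\ref{id}) is then at most $(1+r)\ell$ in modulus. Using (\ref{C8}) and (\ref{A}) we reach our main result:
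\be
\boxed{\;|\im(C_8C_8'^*)|\le(1+r)(1+\epsilon_0)\,\frac{2\pi^4\,\eta}{G_F^2|\lambda_t|^2\,m_b\,\mg^2}\,|\tilde d_s|\;}
\label{main}
\ee
With $m_b=4.18$~GeV this reads
\be
|\im(C_8C_8'^*)|\le1.4\times10^{-4}\,(1+\epsilon_0)\left(\frac{2\ \mathrm{TeV}}{\mg}\right)^2\frac{|\tilde d_s|}{10^{-25}\ \mathrm{cm}} .
\label{num}
\ee
The constant is nearly optimal. For $a_i=b_j=1/8$, small mixing angles, $\epsilon_{33}=0$ and $\epsilon_{22}\to1$, one has $\bar N_b\to0$ and $N_*\to\sigma=0.97\,\bar\sigma$. For a fully degenerate spectrum with small $\epsilon_{ii}$ and small angles, (\ref{id}) is stronger than (\ref{num}) by a factor $2.4$.

Consider first the parameters of ref.~\cite{AK}. They take $|(\delta^d_{LR})_{23}|\sim|(\delta^d_{RL})_{23}|\sim10^{-3}$ with phases of order one, and their mercury limit at 500~GeV is $\im(\delta^d_{LR})_{22}<5.6\times10^{-6}$. Eq.~(\ref{deff}) gives $4\times10^{-6}|\sin\psi|$, where $\psi=\arg(C_8C_8'^*)$. For $|\sin\psi|\sim1$ the scenario was thus already at the edge of their own limit. Rescaled to the present measurement that limit is $2\times10^{-7}$, and it is exceeded by a factor of 20.

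The table gives the bounds at $\mg=2$~TeV for the three estimates of section 2. We neglect the small running of $\tilde d_s$ below $m_b$. The middle column is (\ref{num}) with $\epsilon_0=0$. The last column follows from (\ref{deff}) for a degenerate spectrum, for which $|\tilde d_s|\simeq2.7\times10^{-19}\,\mathrm{cm}\times|\im[(\delta^d_{LR})_{23}(\delta^d_{LR})_{32}]|$.

\begin{center}
\begin{tabular}{lcc}
\hline
Estimate & $|\im(C_8C_8'^*)|$ & $|\im[(\delta^d_{LR})_{23}(\delta^d_{LR})_{32}]|$\\
\hline
1. Mercury & $3\times10^{-5}$ & $7\times10^{-8}$\\
2. Neutron, chiral loops & $5\times10^{-5}$ & $1.3\times10^{-7}$\\
3. Neutron, sum rules & $2\times10^{-3}$ & $5\times10^{-6}$\\
\hline
\end{tabular}
\end{center}

For comparison, the bound of ref.~\cite{CG} on the modulus of the same product is $9\pi^2m_sm_b/(\alpha_s\mg)^2\simeq3\times10^{-4}$, with masses and coupling taken at 2~TeV. Radiative $B$ decays constrain the new contributions to $C_7$ and $C_7'$ at the level of a few times $10^{-2}$ \cite{PS}. Since $C_7\simeq0.46\,C_8$ for a degenerate spectrum, they allow $|C_8C_8'|$ of order $10^{-3}$ to $10^{-2}$. That limit does not depend on $\mg$, whereas (\ref{num}) falls as $1/\mg^2$.

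The consequence for the asymmetries follows from (\ref{dS}) and from $\min(|C_8|,|C_8'|)^2\le|\im(C_8C_8'^*)|/|\sin\psi|$. With the second estimate and $\epsilon_0=0$,
\be
\min_\pm\left|\Delta S_{\eta'K}\pm\tfrac12\Delta S_{\phi K}\right|\lesssim\frac{0.02}{\sqrt{|\sin\psi|}}\;\frac{2\ \mathrm{TeV}}{\mg}.
\label{lock}
\ee
For a generic relative phase, $A$-terms can therefore give only the pattern $\Delta S_{\eta'K}\simeq\pm\Delta S_{\phi K}/2$ of a single chirality. They cannot adjust the two asymmetries independently.

It remains to examine the ways out. Under (\ref{B}), eq.~(\ref{ims}) shows that $\tilde d_s=0$ if and only if $w$ is real. In that case $M$ and $D$ can be made real by rephasing the quarks, so no EDM argument within this sector can do better. This happens when only one chirality is present, as in the last numerical example of ref.~\cite{AK}. It also happens when the two phases are aligned, as for Hermitian $A$-terms \cite{ABKL}. The $LL$--$RR$ argument has the same exceptions. All of them remain subject to (\ref{ceiling}).

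One can instead give up the reality of $X_{22}$ and $X_{33}$, and tune their phases to cancel the dipole moments. For flavour universal soft masses the cost of this can be computed exactly. Then $\sigma_{ij}=\sigma$ and $M_0=M-D/\sigma$ for arbitrary complex $X$, so that
\be
\sigma^2\,\frac{\det M_0}{\det M}=(\sigma-p)(\sigma-q)-\Pi .
\ee
Let $\delta\bar\theta=\arg\det M-\arg\det M_0$ be the shift of the strong CP angle. The imaginary part of the last equation is
\be
\im(\hat D_{sb}\hat D_{bs})=\sigma^2|\det M_0|\sin\delta\bar\theta-(\sigma-\re\,q)\,m_b\tilde d_s-(\sigma-\re\,p)\,m_s\tilde d_b .
\label{theta}
\ee
Thus $\tilde d_s$, $\tilde d_b$ and $\delta\bar\theta$ cannot all vanish unless $\im(C_8C_8'^*)=0$. Suppose that both moments are cancelled, with a degenerate spectrum and $|\det M_0|\simeq m_sm_b$. Then $\sin\delta\bar\theta\simeq20\,(\mg/2\,\mathrm{TeV})^4\,\im(C_8C_8'^*)$, to be compared with $|\bar\theta|\lesssim10^{-10}$. This tuning therefore needs an axion or a further cancellation in $\bar\theta$.

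Finally, the argument applies to the photon dipole and to any pair of flavours. For the photon, the factor $z(1-z)(1+8z)/3$ in $f$ is replaced by $8z(1-z)^2/9$, so $0<\sigma^\gamma<1/(3\mg^2)$ at the SUSY scale. Running to $m_b$ turns this into $\eta^{8/7}\sigma^\gamma+\frac83(\eta-\eta^{8/7})\sigma<0.2/\mg^2$, with $\sigma^\gamma$ and $\sigma$ the SUSY scale values. This number replaces $\bar\sigma$, and $\sigma^\gamma$ replaces $\sigma$ in (\ref{B}). For $b\to d$ mixing the relevant neutron matrix element is well known from the lattice, $d_n\simeq0.78\,d_d$ (see ref.~\cite{CI}). Keeping only this term, and normalizing to $V_{tb}V_{td}^*$, we find $|\im(C_7C_7'^*)|_{b\to d}\lesssim10^{-3}(1+\epsilon_0)(2\,\mathrm{TeV}/\mg)^2$.

\section{Conclusions}

Non-universal $A$-terms are not an EDM-free source of left- and right-handed $b\to s$ amplitudes. The mass correction that accompanies the gluino dipoles generates a strange chromoelectric moment, which is fixed by (\ref{id}) and bounded from below by (\ref{main}). The scenario left open in ref.~\cite{AK} thus needs aligned phases or a tuned cancellation, just like the scenario excluded there. At fixed $C_8$ and $C_8'$, a heavier gluino makes the required tuning more severe.

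This is not an unconditional exclusion. A single chirality or aligned phases survive, limited by (\ref{ceiling}). The numerical strength of (\ref{main}) also depends on the poorly known strange quark matrix element of the neutron. A lattice determination of that matrix element would turn (\ref{lock}) into a firm test for future measurements of $S_{\phi K}$ and $S_{\eta'K}$.

\begin{thebibliography}{99}
\bibitem{hflav} Y.~Amhis et al.\ (HFLAV), arXiv:2206.07501.
\bibitem{s2b} World average as quoted in arXiv:2612.15107.
\bibitem{KK} S.~Khalil and E.~Kou, Phys.\ Rev.\ Lett.\ 91 (2003) 241602.
\bibitem{HS} J.~Hisano and Y.~Shimizu, hep-ph/0308255; hep-ph/0406091.
\bibitem{EKY} M.~Endo, M.~Kakizaki and M.~Yamaguchi, Phys.\ Lett.\ B583 (2004) 186.
\bibitem{AK} S.~Abel and S.~Khalil, \emph{EDM constraints and CP asymmetries of $B$ processes in supersymmetric models}, IPPP/04/87 (2004).
\bibitem{HNP} J.~Hisano, M.~Nagai and P.~Paradisi, arXiv:0812.4283.
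\bibitem{fajfer} S.~Fajfer, J.~F.~Kamenik, N.~Ko\v snik, A.~Smolkovi\v c and M.~Tammaro, arXiv:2306.16471.
\bibitem{kagan} A.~L.~Kagan, hep-ph/9409215.
\bibitem{BFPT} F.~Borzumati, G.~R.~Farrar, N.~Polonsky and S.~Thomas, hep-ph/9902443.
\bibitem{CN} A.~Crivellin and U.~Nierste, arXiv:0810.1613; arXiv:0908.4404.
\bibitem{CG} A.~Crivellin and J.~Girrbach, arXiv:1002.0227.
\bibitem{CHR} A.~Crivellin, L.~Hofer and J.~Rosiek, arXiv:1103.4272.
\bibitem{nedm} C.~Abel et al., Phys.\ Rev.\ Lett.\ 124 (2020) 081803.
\bibitem{hg} B.~Graner, Y.~Chen, E.~G.~Lindahl and B.~R.~Heckel, Phys.\ Rev.\ Lett.\ 116 (2016) 161601.
\bibitem{falk} T.~Falk, K.~A.~Olive, M.~Pospelov and R.~Roiban, hep-ph/9904393.
\bibitem{FHN} K.~Fuyuto, J.~Hisano and N.~Nagata, arXiv:1211.5228.
\bibitem{CI} K.~Choi and S.~H.~Im, arXiv:2604.25516.
\bibitem{IN} T.~Ibrahim and P.~Nath, Phys.\ Rev.\ D57 (1998) 478.
\bibitem{BBL} G.~Buchalla, A.~J.~Buras and M.~E.~Lautenbacher, Rev.\ Mod.\ Phys.\ 68 (1996) 1125.
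\bibitem{PS} A.~Paul and D.~M.~Straub, arXiv:1608.02556.
\bibitem{ABKL} S.~Abel, D.~Bailin, S.~Khalil and O.~Lebedev, Phys.\ Lett.\ B504 (2001) 241.
\end{thebibliography}

\end{document}
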